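# Lévy's constant in dimension two and a log-sine integral

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction
2. Lattices with an empty cylinder
3. Hyperbolic polygons and Euclidean triangles
4. Reduction to a single integral
5. Calculation of Lévy's constant
6. Bibliography
7. Index of notations

## 1. Introduction

Let $\vartheta\in\mathbb R^2\setminus\mathbb Q^2$, and let $\mathrm d(\cdot,\mathbb Z^2)$ denote the Euclidean distance to the integer lattice. An integer $q\ge1$ is a *best approximation denominator* of $\vartheta$ if $\mathrm d(q\vartheta,\mathbb Z^2)<\mathrm d(q'\vartheta,\mathbb Z^2)$ for all $0<q'<q$. These integers form an increasing sequence $q_n(\vartheta)$.

In dimension one, the same definition gives the denominators of the continued fraction convergents. Khintchine [Kh] showed that $\frac1n\log q_n$ then converges almost everywhere to a constant, and Lévy [Lé] found its value, $\pi^2/(12\log 2)$.

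Cheung and Chevallier [CC1] extended Khintchine's theorem to all dimensions. In particular, there is a constant $L_{2,1}$ such that
$$\lim_{n\to\infty}\frac1n\log q_n(\vartheta)=L_{2,1}\qquad\text{for almost all }\vartheta\in\mathbb R^2 .$$
They expressed $L_{2,1}$ by a seven-dimensional integral, whose evaluation they left open [CC1, §7.4]. In [CC2] they reduced it to a triple integral, which was computed numerically by Xieu. We determine the constant exactly. Set
$$\Lambda=\int_0^{2\pi/3}\log^2\Big(2\sin\frac\varphi2\Big)\,d\varphi=2.144767212569\ldots$$

**Theorem 1.1.** *Lévy's constant in dimension two is*
$$L_{2,1}=\frac{54\,\pi\,\zeta(3)}{243\,\Lambda-11\,\pi^3}=1.13222386845\ldots$$

The proof removes the variables a few at a time. After three integrations, the integrand becomes the product of two logarithmic 1-forms and the area form of the hyperbolic plane. The Gauss–Bonnet formula then replaces two more variables by a sum of angles. The remaining integrals can almost all be transported to a single hexagon in the space of Euclidean triangles, where they combine and have elementary primitives. The last integration produces $\Lambda$.

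### 1.1. General overview

The existence of Lévy constants is now known for arbitrary norms; see [SW], [AG]. To our knowledge, no such constant for real best approximations has been evaluated in dimension greater than one.

The closest earlier work is [CC2]. We take from it the parametrisation of the integral, and our §2 overlaps with its discussion of the domain of integration. Since some verifications are omitted there, we prove everything that we need about this domain. Integration by successive primitives in a class of polylogarithms is a known technique, developed systematically in [Br]. Here all the primitives are written down explicitly.

Theorem 1.1 corrects the decimal value $1.135256974\ldots$ given in the arXiv versions of [CC1] and [CC2]. In the notation below, the quantity computed by Xieu is
$$2\pi I=3.49277983865703\ldots,$$
and our formula agrees with all of these digits. The discrepancy arises in the last line of [CC2], where $1.649340668$ is used in place of $\zeta(2)=1.6449340668\ldots$. No numerical computation is used in our proof.

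The theorem also determines two related constants.

**Corollary 1.2.** *For almost all $\vartheta\in\mathbb R^2$ one has $\frac1n\log \mathrm d(q_n\vartheta,\mathbb Z^2)\to-\frac12L_{2,1}$. The Lévy constant of one linear form in two variables, for the Euclidean norm, is*
$$L_{1,2}=\frac{27\,\pi\,\zeta(3)}{243\,\Lambda-11\,\pi^3}.$$

### 1.2. Detailed summary of results

In section 2 we recall the formula $L_{2,1}=\zeta(2)\zeta(3)/(\pi I)$ of Cheung and Chevallier. Here $I$ is an integral over lattices which have no non-zero point inside a cylinder. Theorem 1.1 is equivalent to the following statement.

**Theorem 1.3.** $\displaystyle I=\frac34\,\Lambda-\frac{11\pi^3}{324}$.

We first show that $I$ depends only on configurations with two lattice points on the lid of the cylinder. This gives (proposition 2.4)
$$2I=\mathrm{p.v.}\int \frac{A(x,t)\,dx\,dt}{(1-x)\,t\,(1-t)},$$
where $A(x,t)$ is the area of a convex hyperbolic polygon.

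In section 3 we list the vertices of these polygons. Each vertex determines a Euclidean triangle, and it contributes one angle of that triangle to the area. In section 4 we deduce that
$$I=\int_0^{2\pi/3}S\,G(S)\,dS+\frac\pi3\,W,$$
where $G$ is an elementary function and $W$ is a dilogarithmic constant. In section 5 we evaluate this expression, and all the dilogarithms cancel.

## 2. Lattices with an empty cylinder

### 2.1. The formula of Cheung and Chevallier

We write points of $\mathbb R^3=\mathbb C\times\mathbb R$ as $(\xi,h)$ and call $h$ the height. Let
$$Z=\{(\xi,h):|\xi|<1,\ |h|<1\},\qquad \Omega=\{a\in\mathbb C:|a|<1<|a-1|\}.$$
Note that $-1<\operatorname{Re}a<\frac12$ on $\Omega$. For $a\in\Omega$ and $0<\lambda<1$, set
$$u=(1,\lambda),\qquad v=(a,1),\qquad \Gamma=\mathbb Zu+\mathbb Zv,\qquad D(w)=\det(u,v,w).$$
Let $F^+$ be the set of $w\in\mathbb R^3$ such that $D(w)>0$ and $(\Gamma+\mathbb Zw)\cap Z=\{0\}$. It is invariant under translation by $\Gamma$.

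**Theorem 2.1** ([CC1], [CC2, §§2–3]). *One has $L_{2,1}=\zeta(2)\zeta(3)/(\pi I)$, where*
$$I=\int_\Omega d^2a\int_0^1d\lambda\int_{F^+/\Gamma}\frac{dw}{D(w)^3}.\tag{2.1}$$

In the notation of [CC2], $2\pi I=3\mu_S(S)$. The factor $2\pi$ comes from the seventh variable, which is a rotation about the vertical axis.

### 2.2. The domain of integration

Let $F$ be the complement of $\Gamma+Z$ in $\mathbb R^3$. It is symmetric under $w\mapsto-w$.

**Lemma 2.2.** *We have $F^+=F\cap\{D>0\}$. On this set, $D\ge\pi/4$.*

*Proof.* First we check that $\Gamma\cap Z=\{0\}$. A non-zero multiple of $u$ is not in $Z$. If $k\geq1$ and $kv-ju$ has height less than $1$, then $j\ge k$. In that case $|j-ka|\ge k|1-a|>1$, because $\operatorname{Re}(1-a)>0$.

Now let $w\in F$ with $D(w)>0$. Suppose that $kw+\Gamma$ contains a point $w'\in Z$ for some $k\ge2$, and take $k$ minimal. Then the octahedron with vertices $\pm u,\pm v,\pm w'$ contains no points of $\Gamma+\mathbb Zw$ other than its centre and vertices. By a theorem of Minkowski [Mi, Ch. III], the vertices of such an octahedron either generate the lattice, or generate a sublattice of index $2$, and in the second case $\frac12(u+v+w')$ is a lattice point.

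Hence $k=2$, and the points $\frac12(\pm w'\pm u\pm v)$ lie in $\pm w+\Gamma$. None of them can belong to $Z$. Change the sign of $w'$ if necessary, so that $w'=(\xi,h)$ with $h\ge0$. The three points
$$\tfrac12(w'+u-v),\qquad\tfrac12(w'-u+v),\qquad\tfrac12(w'-u-v)$$
have heights in $(-1,1)$. If $|1-a|^2\le3$, one of the first two lies in $Z$, by the parallelogram law. Otherwise $|1+a|^2<4-|1-a|^2<1$, and the third lies in $Z$. This contradiction proves the first assertion.

The second follows from Minkowski's convex body theorem, since $Z$ has volume $2\pi$. ∎

The next lemma describes the part of the lid of $Z$ which is not covered by other cylinders (compare [CC2, Lemmas 1 and 2]). The answer does not depend on $\lambda$.

**Lemma 2.3.** *Let $|a'|<1$ and $\delta=a-a'$. Then $w=(a',1)$ lies in $F$ if and only if*
$$|a'-1|\ge1,\qquad|\delta|\ge1,\qquad|\delta-1|\ge1,\qquad|\delta+1|\ge1.\tag{2.2}$$
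*In that case $|\operatorname{Im}\delta|\ge\sqrt3/2$.*

*Proof.* The conditions are necessary, since $w-u$, $w-v$ and $w-v\pm u$ have heights in $(-1,1)$.

Assume that they hold. Then $\operatorname{Re}a'\le\frac12$ and $|\operatorname{Re}\delta|<\frac32$, so the integer nearest to $\delta$ is $0$ or $\pm1$. Hence $|\delta-j|\ge1$ for all $j\in\mathbb Z$, which gives the last assertion.

Suppose that $w+ju+kv$ has height in $(-1,1)$, that is, $-2<k+j\lambda<0$. We must show that $|a'+j+ka|\ge1$.

- The case $k=-1$ has just been treated.
- If $k=0$, then $j\le-1$, and the claim follows from (2.2).
- If $k\ge1$, then $j\le-k-1$, so $\operatorname{Re}(a'+j+ka)\le-(k+1)/2\le-1$.
- If $k=-l\le-2$, then $j\ge l-1$. The number $j-la=l(1-a)+(j-l)$ has modulus greater than $2$ unless $(l,j)=(2,1)$.

In the remaining case we use the identity
$$|a'+1-2a|^2=|\delta|^2+|\delta-1|^2+|a|^2+|a-1|^2-1-|a'|^2,$$
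whose right-hand side exceeds $1$. ∎

### 2.3. Reduction to the lid

Define
$$\mathcal D=\{(a,a')\in\Omega^2:\ \operatorname{Im}\delta>0,\ |\delta|>1,\ |\delta\pm1|>1\},\qquad\delta=a-a'.$$
We use coordinates $(x,t,\delta)$ on $\mathcal D$, where $x,t$ are real and
$$a=x+t\delta,\qquad a'=x-(1-t)\delta .$$
Let $\Pi(x,t)$ be the set of $\delta$ for which $(a,a')\in\mathcal D$. Let $A(x,t)$ be its area for the hyperbolic measure $d^2\delta/(\operatorname{Im}\delta)^2$.

**Proposition 2.4.** *We have*
$$2I=\lim_{\varepsilon\to0}\int_{|t|>\varepsilon,\ |1-t|>\varepsilon}A(x,t)\,d\nu,\qquad\text{where}\quad d\nu=\frac{dx\,dt}{(1-x)\,t\,(1-t)}.\tag{2.3}$$

*Proof.* Fix $a$ with $y=\operatorname{Im}a\ne0$, and an irrational $\lambda$. Since $\partial D/\partial h=y$, the function $D^{-3}$ is the divergence of the $\Gamma$-invariant vertical field $-(2yD^2)^{-1}\partial_h$. We apply the divergence theorem on $F^+/\Gamma$. There is no flux through the sides of the cylinders or at infinity.

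No lid of another translate of $Z$ has height $1$. The only base at that height belongs to $2v+Z$, and its intersection with the lid of $Z$ lies in $v+Z$. Thus, modulo $\Gamma$, the horizontal boundary of $F^+$ consists of the uncovered parts of the lid and base of $Z$ on which $D>0$. The map $w\mapsto-w$ exchanges the base and the lid. By lemma 2.3 we obtain
$$\int_{F^+/\Gamma}\frac{dw}{D^3}=\frac1{2y}\int\frac{\operatorname{sgn}D(a',1)}{D(a',1)^2}\,d^2a',$$
where $a'$ ranges over the part of the unit disc defined by (2.2).

A direct calculation gives $D(a',1)=(1-\lambda)D_0+\lambda D_1$, where
$$D_0=\operatorname{Im}\delta,\qquad D_1=\operatorname{Im}\big((\bar a-1)(a'-1)\big)=(1-x)D_0 .$$
By lemmas 2.2 and 2.3, for every $0<\lambda<1$ this number is either zero or of modulus at least $\pi/4$. Since $D_0\neq0$, it has constant sign, and $|D_1|\ge\pi/4$. The integral of $\operatorname{sgn}(D)D^{-2}$ over $\lambda$ is therefore $1/(|D_0|D_1)$.

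Complex conjugation of $(a,a')$ changes the signs of $y$, $D_0$ and $D_1$. We may thus restrict to $D_0>0$ and double the result. Since $y=tD_0$ and $d^2a\,d^2a'=D_0\,dx\,dt\,d^2\delta$, we find
$$I=\lim_{\varepsilon\to0}\int_{\mathcal D,\ |t|D_0>\varepsilon}\frac{dx\,dt}{(1-x)\,t}\ \frac{d^2\delta}{(\operatorname{Im}\delta)^2}.$$

On $\mathcal D$ all the coordinates are bounded, $\sqrt3/2\le D_0\le2$, and $1-x\ge\pi/8$. The cut-off can be replaced by $|t|>\varepsilon$. Indeed, for fixed $(x,\delta)$ the resulting change in $\int dt/t$ is uniformly bounded. It vanishes for small $\varepsilon$ unless $(x,0,\delta)\in\partial\mathcal D$, which holds only for a null set of $(x,\delta)$.

Finally, $\mathcal D$ is preserved by the involution
$$\iota:(a,a')\mapsto(\bar a',\bar a),\qquad\text{that is,}\qquad (x,t,\delta)\mapsto(x,1-t,-\bar\delta).$$
So the same formula holds with $1-t$ in place of $t$. Adding the two formulae gives (2.3). ∎

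## 3. Hyperbolic polygons and Euclidean triangles

### 3.1. The area as a sum of angles

Consider the seven numbers
$$z_1=a,\quad z_2=-a',\quad z_3=a-1,\quad z_4=1-a',\quad z_5=\delta,\quad z_6=\delta-1,\quad z_7=\delta+1 .$$
They satisfy $z_5=z_1+z_2=z_3+z_4$. The domain $\mathcal D$ is defined by $\operatorname{Im}\delta>0$ and
$$|z_1|,|z_2|<1,\qquad |z_3|,\dots,|z_7|>1.\tag{3.1}$$
The involution $\iota$ acts on the $z_i$ by $z\mapsto-\bar z$, together with the permutation $(1\,2)(3\,4)(6\,7)$.

**Lemma 3.1.** *At a point of $\overline{\mathcal D}$ where $|z_i|=1$, we have $\operatorname{Im}z_i\ge0$.*

*Proof.* This is clear for $i\ge5$. By symmetry we may assume that $i=1$ or $3$. Suppose that $\operatorname{Im}z_i=-e<0$. Then $\operatorname{Im}z_2\ge\sqrt3/2+e$, so $e<0.14$ and $|\operatorname{Re}z_2|<\frac12$. As $\operatorname{Re}z_i\le\frac12$, we have $z_i+1=e'-ie$, where $e'=1-\sqrt{1-e^2}\le e^2$. It follows that
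$$|z_2+z_i+1|^2-|z_2|^2=2e'(1+\operatorname{Re}z_2)-2e\operatorname{Im}z_2\le3e^2-\sqrt3\,e<0 .$$
But $z_2+z_i+1$ is $z_7$ or $z_5$, which contradicts (3.1). ∎

Fix $(x,t)$ with $t\ne0,1$. Each equation $|z_i|=1$ defines a semicircle in the upper half $\delta$-plane, centred on the real axis. Hence $\Pi(x,t)$ is empty or is a convex hyperbolic polygon with compact closure.

At a vertex where $|z_i|=|z_j|=1$, let $S\in(0,\pi)$ be the angle between $z_i$ and $z_j$. We call the vertex *mixed* if exactly one of $i,j$ lies in $\{1,2\}$. The lists below show that, outside a null set of $(x,t)$, exactly two of the seven equations hold at each vertex.

**Lemma 3.2.** *For almost all $(x,t)$,*
$$A(x,t)=\sum_{\text{unmixed vertices}}S-\sum_{\text{mixed vertices}}S .$$

*Proof.* By lemma 3.1, the inward normal to the side $|z_i|=1$ is $-z_i$ for $i\le2$ and $z_i$ for $i\ge3$. So the exterior angle is $S$ at an unmixed vertex, and $\pi-S$ at a mixed one.

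The sides with $i\le2$ bound the polygon from above, and the others bound it from below. A convex polygon meets every vertical line in an interval, so there are exactly two mixed vertices. By the Gauss–Bonnet formula, the area is the sum of the exterior angles minus $2\pi$. ∎

### 3.2. The list of vertices

Up to $\iota$, there are twelve pairs $(i,j)$. The pair $(6,7)$ would force $\delta=0$, so it does not occur. The pairs $(1,3)$ and $(5,6)$ force $a=\omega$ and $\delta=\omega$ respectively, where $\omega=e^{i\pi/3}$. For these we have $S=\pi/3$, and we call them the *equilateral* vertices.

For each of the other nine pairs, the numbers
$$z_i=e^{i\theta},\qquad z_j=e^{i\theta'},\qquad 0<\theta,\theta'<\pi,$$
determine $(a,a')$. We solve the five remaining inequalities (3.1) using three facts.

(a) $|e^{i\theta}+e^{i\theta'}|>1$ if and only if $|\theta-\theta'|<2\pi/3$. Likewise, $|e^{i\theta}-e^{i\theta'}|>1$ if and only if $|\theta-\theta'|>\pi/3$. Both statements remain true when one of the angles is $0$.

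(b) $|e^{i\theta}+e^{i\theta'}\pm1|>1$.

(c) $|e^{i\theta'}-e^{i\theta}\pm1|-1$ has the sign of $\pm(\theta-\theta')$.

The last two follow from the identity $\big|\sum_{k=1}^3e^{i\theta_k}\big|^2-1=8\prod_{k<l}\cos\frac{\theta_k-\theta_l}2$.

- **Pair (1,2).** The conditions on $z_3,z_4,z_5$ read $\theta>\frac\pi3$, $\theta'<\frac{2\pi}3$, $|\theta-\theta'|<\frac{2\pi}3$. Those on $z_6,z_7$ hold by (b).

- **Pair (3,4).** The conditions on $z_1,z_2,z_5$ read $\theta>\frac{2\pi}3$, $\theta'<\frac\pi3$, $\theta-\theta'<\frac{2\pi}3$. Those on $z_6,z_7$ hold by (b).

- **Pair (1,4).** The conditions on $z_3,z_2,z_7$ read $\theta>\frac\pi3$, $\theta'<\frac\pi3$, $\theta-\theta'<\frac{2\pi}3$. The one on $z_5$ holds by (b). Since $\operatorname{Re}z_5<\frac12$, we have $|z_6|>|z_5|$.

- **Pair (1,5).** The conditions on $z_6,z_7$ read $\frac\pi3<\theta'<\frac{2\pi}3$. By (a) and (c), those on $z_2,z_4$ read $0<\theta-\theta'<\frac\pi3$. The one on $z_3$ follows.

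- **Pair (3,5).** By (a) and (c), the conditions on $z_4,z_2$ read $\theta-\theta'>\frac\pi3$. The one on $z_6$ reads $\theta'>\frac\pi3$. Those on $z_1,z_7$ follow.

- **Pair (1,6).** The conditions on $z_3,z_2,z_5$ read $\frac\pi3<\theta<\theta'<\frac{2\pi}3$. Then $\operatorname{Re}z_2>0$, so $|z_4|>1$. The one on $z_7$ is automatic.

- **Pair (1,7).** The conditions on $z_4,z_2$ read $\theta-\theta'>\frac\pi3$. The one on $z_5$ reads $\theta'>\frac\pi3$. Those on $z_3,z_6$ follow.

- **Pair (3,6).** The conditions on $z_1,z_5,z_2$ read $\theta>\frac{2\pi}3$, $\theta'<\frac{2\pi}3$, $\theta-\theta'<\frac\pi3$. The one on $z_4$ holds by (c), and the one on $z_7$ is automatic.

- **Pair (3,7).** By (c), the condition on $z_4$ gives $\theta<\theta'$. Then $\operatorname{Re}z_2<-2$, so this pair does not occur.

### 3.3. The hexagon of triangles

To a non-equilateral vertex we attach the Euclidean triangle with angles
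$$(S,B,C)=\begin{cases}(\theta-\theta',\ \pi-\theta,\ \theta')&\text{if }\theta>\theta',\\(\theta'-\theta,\ \theta,\ \pi-\theta')&\text{if }\theta<\theta',\end{cases}$$
and sides $s=\sin S$, $b=\sin B$, $c=\sin C$. Put $P=s+b+c$.

Let $\mathcal H$ be the hexagon of triangles whose angles are all less than $2\pi/3$. The lines $S=\pi/3$, $B=\pi/3$, $C=\pi/3$ cut it into six pieces. Define
$$\Delta_S=\mathcal H\cap\{B,C>\pi/3\},\qquad\nabla_S=\mathcal H\cap\{B,C<\pi/3\},$$
and define $\Delta_B,\Delta_C,\nabla_B,\nabla_C$ by permuting the letters.

We can recover $t$ and $x$ from the relations $\operatorname{Im}z_i/\operatorname{Im}z_j=b/c$ and $cz_i-bz_j=\sin(\theta'-\theta)$. The result is
$$t=\frac b{b+c},\quad 1-x=\frac H{b+c}\quad(j\le4),\qquad\qquad t=\frac bc,\quad1-x=\frac Hc\quad(j\ge5),$$
where $H$ is given in the following table. The coefficient is the sign from lemma 3.2, multiplied by the size of the $\iota$-orbit of the pair.

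| pair | coefficient | region | $H$ |
|---|---|---|---|
| $(1,2)$, $\theta<\theta'$ | $+1$ | $\Delta_S$ | $b+c-s$ |
| $(1,2)$, $\theta>\theta'$ | $+1$ | $\mathcal H$ | $P$ |
| $(3,4)$ | $+1$ | $\nabla_S$ | $s$ |
| $(1,4)$ | $-2$ | $\nabla_S\cup\Delta_C\cup\nabla_B$ | $s+c$ |
| $(1,5)$ | $-2$ | $\Delta_S\cup\nabla_C$ | $s+c$ |
| $(3,5)$ | $+2$ | $\Delta_B$ | $s$ |
| $(1,6)$ | $-2$ | $\Delta_S$ | $b+c-s$ |
| $(1,7)$ | $-2$ | $\Delta_B$ | $s+c-b$ |
| $(3,6)$ | $+2$ | $\nabla_C$ | $s+b$ |

In each row, $(x,t)$ determines the ratios of the sides, so the map $(S,B)\mapsto(x,t)$ is injective.

For fixed $b/c$, the cosine rule gives $d(s/c)=b\,dS$, and hence $|dx|/(1-x)=bc\,dS/H$. For fixed $S$, we have $d\log(b/c)=s\,dB/(bc)$. The signed measure $d\nu$ therefore becomes
$$d\nu=\chi\,\frac sH\,dS\,dB,\qquad \chi=1\quad(j\le4),\qquad\chi=\frac c{c-b}\quad(j\ge5).\tag{3.2}$$

The equilateral vertices of types $(5,6)$ and $(1,3)$ occur over two regions of the $(x,t)$-plane. Let $W_{56}(\varepsilon)$ and $W_{13}(\varepsilon)$ be the $\nu$-measures of these regions, cut off as in (2.3). We show in §4.2 that the limit
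$$W=\lim_{\varepsilon\to0}\big(W_{56}(\varepsilon)-W_{13}(\varepsilon)\big)$$
exists.

**Proposition 3.3.** *We have*
$$I=\int_{\mathcal H\cap\{B>C\}}S\,\rho\,dS\,dB+\frac\pi3\,W,$$
*where*
$$\rho=\frac sP-\frac s{s+c}+\begin{cases}\dfrac{sP}{(s+b)(s+c)}-\dfrac s{s+b}&\text{if }S<\pi/3,\\[2mm]1-\dfrac s{s+b}&\text{on }\nabla_S,\\[2mm]\dfrac b{s+b-c}&\text{on }\Delta_C .\end{cases}$$

*Proof.* Insert lemma 3.2 in (2.3). The equilateral vertices contribute $\frac{2\pi}3W$ to $2I$.

The other vertices contribute the integrals of $S\,d\nu$ over the regions in the table. Since $c-b=2\sin\frac S2\sin\frac{C-B}2$, the densities (3.2) are integrable, except for a simple pole along $B=C$ on $\Delta_S$ when $j\geq5$. There we replace the cut-off $|1-t|>\varepsilon$ by $|\log t|>\varepsilon$. This changes the integral by $O(\varepsilon)$, and the new cut-off is symmetric in $B$ and $C$.

We may now average the total density over the exchange of $B$ and $C$. After division by $s$, the averaged density is
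$$\begin{aligned}
&\frac1P-\frac1{c-b}\Big(\frac c{s+c}-\frac b{s+b}\Big)&&\text{on }\Delta_S,\\
&\frac1P-\frac1{s+c}+\frac b{b-c}\Big(\frac1{s+c}-\frac1{s+b}\Big)&&\text{on }\nabla_B,\\
&\frac1P+\frac1s-\frac1{s+b}-\frac1{s+c}&&\text{on }\nabla_S,\\
&\frac1P-\frac1{s+c}+\frac b{b-c}\Big(\frac1s-\frac1{s+b-c}\Big)&&\text{on }\Delta_C .
\end{aligned}$$
On $\Delta_S$ the two terms with $H=b+c-s$ have cancelled, because the average of $c/(c-b)$ is $\frac12$.

The first two lines both equal $\frac1P-\frac s{(s+b)(s+c)}$. In all four cases the result is $\rho/s$. The function $\rho$ is bounded, so we may let $\varepsilon\to0$. Restricting to $B>C$ divides the integral by $2$. ∎

## 4. Reduction to a single integral

For $k\in\mathbb Z/6\mathbb Z$, define
$$g_k(\varphi)=\log\Big|2\sin\frac{\varphi-k\pi/3}2\Big| .$$
The substitution $\varphi\mapsto l\pi/3-\varphi$ takes $g_k$ to $g_{l-k}$. We also set
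$$m=\log^22+\tfrac12\mathrm{Li}_2(\tfrac14).$$
We shall use the classical identities
$$\mathrm{Li}_2(z)+\mathrm{Li}_2(-z)=\tfrac12\mathrm{Li}_2(z^2),\qquad \mathrm{Li}_2(z)+\mathrm{Li}_2(1-z)=\frac{\pi^2}6-\log z\log(1-z).$$

### 4.1. Integration at fixed angle

Let $G(S)$ be the integral of $\rho\,dB$ over the slice of $\mathcal H\cap\{B>C\}$ at angle $S$. Write $U=\log|\cos S|$ and $g_k=g_k(S)$.

**Lemma 4.1.** *For $0<S<\pi/3$,*
$$G\,dS=(g_2+g_4)\,dU-g_2\,(dg_1+dg_5)-2g_4\,dg_3 .$$
*For $\pi/3<S<2\pi/3$,*
$$G\,dS=\frac\pi6\,dS-(g_0-g_3+g_4-g_5)\,dU+2(g_0-\log2)\,dg_3-2(g_5-\log2)\,dg_0 .$$

*Proof.* We use the factorisations
$$P=4\cos\tfrac S2\cos\tfrac B2\cos\tfrac C2,\quad s+c=2\cos\tfrac B2\cos\tfrac{C-S}2,\quad s+b-c=4\sin\tfrac S2\sin\tfrac B2\cos\tfrac C2 .$$
For fixed $S$, with $C=\pi-S-B$, they give the following primitives:
$$\begin{aligned}
\int\frac{s\,dB}P&=\tan\frac S2\,\log\frac{\cos(C/2)}{\cos(B/2)},\\
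\int\frac{s\,dB}{s+c}&=\tan S\,\log\frac{\cos((C-S)/2)}{\cos(B/2)},\\
\int\frac{s\,dB}{s+b}&=-\tan S\,\log\frac{\cos((B-S)/2)}{\cos(C/2)},\\
\int\frac{sP\,dB}{(s+b)(s+c)}&=\frac{2\sin S}{2\cos S-1}\,\log\frac{\cos((C-S)/2)}{\cos((B-S)/2)},\\
\int\frac{b\,dB}{s+b-c}&=\frac B2+\cot\frac S2\,\log\cos\frac C2 .
\end{aligned}$$
At the lower limit $B=C$, the first and fourth vanish, and so does the sum of the second and third.

If $S<\pi/3$, the upper limit is $B=2\pi/3$. There the first logarithm equals $g_4$ and the fourth equals $g_2$. Thus
$$G=g_4\tan\frac S2-(g_2+g_4)\tan S+g_2\,\frac{2\sin S}{2\cos S-1}.$$

If $S>\pi/3$, the slice lies in $\nabla_S$ up to $B=\pi/3$, and then in $\Delta_C$ up to $B=\pi-S$. We obtain
$$G=\frac\pi6+(g_0-g_3+g_4-g_5)\tan S-(g_0-\log2)\tan\frac S2-(g_5-\log2)\cot\frac S2 .$$

To conclude, note that $dU=-\tan S\,dS$, $\ 2dg_3=-\tan\frac S2\,dS$, $\ 2dg_0=\cot\frac S2\,dS$, and $g_1+g_5=\log|2\cos S-1|$. ∎

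### 4.2. The equilateral vertices

**Lemma 4.2.** $\displaystyle W=\frac{\pi^2}{12}-m$.

*Proof.* For $0\le\theta\le\pi/3$, write $e^{i\theta}=q+p\omega$ with $p,q$ real, and put $r=p+q$. In this proof, integrals without limits are over this interval, subject to the cut-off.

For the pair $(5,6)$ we have $\delta=\omega$. The point $a=x+t\omega$ ranges over the curvilinear triangle $|a|<1$, $|a-\omega|<1$, $|a-1|>1$, whose vertices are $0,\omega,\omega^2$. In the coordinates $(1-x,t)$, its positively oriented boundary consists of the arcs
$$(r,\,p),\qquad(1+q,\,r)\ \text{reversed},\qquad(1+q,\,1-p).$$
A primitive of $d\nu$ is $-\log(1-x)\,d\log|t/(1-t)|$, which vanishes along the cut-off lines. Therefore
$$W_{56}=\int\log\frac{1+q}r\ d\log\frac p{1-p}+\log(1+q)\ d\log\frac r{r-1}.$$

For the pair $(1,3)$ we have $a=\omega$. The point $a'$ ranges over the curvilinear triangle $|a'|<1$, $|a'-1|>1$, $|a'-\omega^2|>1$, whose vertices are $-1,\bar\omega,0$. Write $a'=1-X-Y\omega^2$. Then $X=(1-x)/t$ and $Y=(1-t)/t$, so $d\nu=dX\,dY/(XY)$. In the coordinates $(X,Y)$, the positively oriented boundary consists of the arcs
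$$(1+r,\,p),\qquad(1+q,\,r),\qquad(r,\,p)\ \text{reversed},\qquad(1+q,\,r-1)\ \text{reversed}.$$
Integrating $\log X\,d\log Y$ gives
$$W_{13}=\int\log\frac{1+r}r\ d\log p+\log(1+q)\ d\log\frac r{r-1}.$$

The only divergences are logarithmic ones at $\theta=0$. They are cut off where $p$, respectively $r-1$, equals $\varepsilon$ in $W_{56}$ and $\varepsilon/(1-\varepsilon)$ in $W_{13}$. They therefore cancel, and
$$W=\int\log\frac{1+q}{1+r}\ d\log p+\log\frac r{1+q}\ d\log(1-p).$$

Up to the additive constant $\log\sqrt3$, the logarithms of $p,\ 1-p,\ r,\ 1+q,\ 1+r$ are the functions of $\theta$
$$g_0+g_3,\qquad g_1+g_2,\qquad g_2+g_5,\qquad g_2+g_3,\qquad g_3+g_4 .$$
Applying $\theta\mapsto\pi/3-\theta$ to the second term, we get
$$W=\int(g_2-g_4)\,d(g_0+g_3)+(g_5-g_3)\,d(g_1+g_2)=\int(g_4-g_2)\,d(g_5-g_3).$$
With $\tau=1+\sqrt3\tan(\theta/2)$, this becomes
$$W=\int_1^2\log\frac{2+\tau}{4-\tau}\,\frac{d\tau}\tau=-\log^22+\Big[\mathrm{Li}_2(\tau/4)-\mathrm{Li}_2(-\tau/2)\Big]_1^2=\frac{\pi^2}{12}-m.\qquad∎$$

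## 5. Calculation of Lévy's constant

Write $\Lambda(\varphi)=\int_0^\varphi g_0^2$, so that $\Lambda=\Lambda(2\pi/3)$. We need two classical values [Lw, Ch. 7]:
$$\Lambda(\pi/3)=\frac{7\pi^3}{108},\qquad\Lambda(\pi)=\frac{\pi^3}{12}.$$

We sort the terms of lemma 4.1 into four integrals:
$$\begin{aligned}
J_1&=\int_0^{\pi/3}S\,(g_2+g_4)\,dU,\\
J_2&=-\int_{\pi/3}^{2\pi/3}S\,(g_0-g_3+g_4-g_5)\,dU,\\
J_3&=-\int_0^{\pi/3}S\,g_2\,dg_5+2\int_{\pi/3}^{2\pi/3}S\,g_0\,dg_3,\\
J_4&=-\int_0^{\pi/3}S\,(g_2\,dg_1+2g_4\,dg_3)-2\int_{\pi/3}^{2\pi/3}S\,g_5\,dg_0 .
\end{aligned}$$
What remains of $G\,dS$ is $\frac\pi6dS+2\log2\ d(g_0-g_3)$ on $(\pi/3,2\pi/3)$. This measure is symmetric about $\pi/2$ and has total mass $\pi^2/18+2\log2\log3$. Proposition 3.3 now reads
$$I=J_1+J_2+J_3+J_4+\frac{\pi^3}{36}+\pi\log2\log3+\frac\pi3W.\tag{5.1}$$
Below we write $\kappa(\theta)=\log(2\cos\theta)$.

### 5.1. The terms containing $dU$

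**Lemma 5.1.** $J_1=-\pi^3/72$.

*Proof.* Since $g_2+g_4=\log(1+2\cos S)$, we have $(g_2+g_4)\,dU=-d\,\mathrm{Li}_2(-2\cos S)$. Integration by parts gives $J_1=\pi^3/36+\Phi(\pi/3)$, where
$$\Phi(\alpha)=\int_0^\alpha\mathrm{Li}_2\Big(-\frac{\cos S}{\cos\alpha}\Big)\,dS .$$
Now $\log(1+\cos S/\cos\alpha)=\kappa(\frac{\alpha+S}2)+\kappa(\frac{\alpha-S}2)-\kappa(\alpha)$. Hence
$$\Phi'(\alpha)=-\frac{\pi^2}{12}+\kappa'(\alpha)\Big(2\int_0^\alpha\kappa-\alpha\,\kappa(\alpha)\Big).$$
We integrate by parts again, using $\kappa(\pi/3)=0$, and find
$$J_1=-\frac32\int_0^{\pi/3}\kappa^2=-\frac34\big(\Lambda(\pi)-\Lambda(\pi/3)\big)=-\frac{\pi^3}{72}.\qquad∎$$

**Lemma 5.2.** $J_2=-5\pi^3/72+\pi m/2$.

*Proof.* By the symmetry $S\mapsto\pi-S$, the factor $S$ can be replaced by $\pi/2$. With $\tau=\cos S$,
$$\int_{\pi/3}^{2\pi/3}(g_0-g_3)\,dU=\int_{-1/2}^{1/2}\operatorname{artanh}\tau\,\frac{d\tau}\tau=\mathrm{Li}_2(\tfrac12)-\mathrm{Li}_2(-\tfrac12)=\frac{\pi^2}6-m .$$
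With $S=\pi/2+\theta$, we have $dU=\cot\theta\,d\theta$ and
$$g_4-g_5=\log\frac{\cos(\pi/12+\theta/2)}{\cos(\pi/12-\theta/2)}=-\int_0^{\pi/6}\frac{\sin\theta\,d\alpha}{\cos\alpha+\cos\theta}.$$
By symmetry in $\alpha$ and $\theta$, it follows that
$$\int_{\pi/3}^{2\pi/3}(g_4-g_5)\,dU=-2\int_0^{\pi/6}\!\!\int_0^{\pi/6}\frac{\cos\theta\,d\alpha\,d\theta}{\cos\alpha+\cos\theta}=-\frac{\pi^2}{36}.$$
Adding the two integrals and multiplying by $-\pi/2$ gives the result. ∎

### 5.2. The appearance of $\Lambda$

**Lemma 5.3.** $J_3=3\Lambda/4-\pi^3/216-7\pi m/6$.

*Proof.* Apply $S\mapsto2\pi/3-S$ to the first term of $J_3$. With all integrals over $(\pi/3,2\pi/3)$, we get
$$J_3=\frac{7\pi}6\int g_0\,dg_3+\int\Big(S-\frac\pi2\Big)g_0\,dg_3 .$$
The substitution $\tau=4\cos^2(S/2)$ gives
$$\int g_0\,dg_3=\frac14\int_3^1\log(4-\tau)\frac{d\tau}\tau=\frac14\Big(\mathrm{Li}_2(\tfrac34)-\mathrm{Li}_2(\tfrac14)-\log3\log4\Big)=\frac{\pi^2}{24}-m .$$

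By the symmetry $S\mapsto\pi-S$, the second integral equals $\frac12\int(S-\frac\pi2)\,d(g_0g_3)$. This is $-\frac12\int g_0g_3\,dS$, because $g_0g_3$ vanishes at both ends. Since $g_0(S)+g_3(S)=g_0(2S)$,
$$2\int g_0g_3\,dS=\big(\Lambda(\pi)-\Lambda\big)-2\big(\Lambda-\Lambda(\pi/3)\big)=\frac{23\pi^3}{108}-3\Lambda .$$
Therefore $J_3=\frac{7\pi}6\big(\frac{\pi^2}{24}-m\big)-\frac{23\pi^3}{432}+\frac34\Lambda$, as claimed. ∎

### 5.3. The remaining terms

**Lemma 5.4.** $J_4=-\pi^3/648+\pi m-\pi\log2\log3$.

*Proof.* Put
$$f(\beta)=\log\big(2\sin(\beta+\pi/6)\big),\qquad\eta=f\,d\log\sin\beta,$$
and define
$$N(\beta_0)=\int_0^{\beta_0}\eta,\qquad M(\beta_0)=\int_0^{\beta_0}\beta\,\eta .$$
The forms $g_2\,dg_1$, $g_5\,dg_0$ and $g_4\,dg_3$ all become $\eta$ under the respective substitutions $S=\pi/3-2\beta$, $S=2\beta$ and $S=\pi-2\beta$. Hence
$$J_4=2M(\tfrac\pi6)-4M(\tfrac\pi2)+\frac\pi3N(\tfrac\pi6)+2\pi\big(N(\tfrac\pi2)-N(\tfrac\pi3)\big).\tag{5.2}$$

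On the upper half-plane, consider the principal branches of $\mathrm{Li}_2$ and of
$$\mathrm{Li}_{1,2}(z)=\frac12\int_0^z\log^2(1-\tau)\,\frac{d\tau}\tau .$$
Along the ray $z(\beta)=e^{i\pi/6}\sin\beta/\sin(\beta+\pi/6)$, we have $\log(1-z)=-f-i\beta$ and $d\log z=d\log\sin\beta-df$. It follows that
$$\begin{aligned}
N(\beta)&=\operatorname{Re}\mathrm{Li}_2(z(\beta))+\tfrac12f^2,\\
M(\beta)&=\operatorname{Im}\mathrm{Li}_{1,2}(z(\beta))+\tfrac12\beta f^2-\tfrac14\big(\Lambda(2\beta+\pi/3)-\Lambda(\pi/3)\big).
\end{aligned}\tag{5.3}$$
We compute these polylogarithms by reaching $z(\pi/6)$, $z(\pi/3)$ and $z(\pi/2)$ along three other paths, each parametrised by $0\le\theta\le\pi/6$.

*(i) The path $z=e^{i\theta}/(2\cos\theta)$, from $\frac12$ to $z(\pi/6)$.* Here $\log(1-z)=-\kappa-i\theta$, so
$$d\operatorname{Re}\mathrm{Li}_2=-\kappa\,d\kappa-\theta\,d\theta,\qquad d\operatorname{Im}\mathrm{Li}_{1,2}=\big(\kappa^2-\tfrac12\theta^2\big)\,d\theta-\tfrac12d(\theta\kappa^2).$$
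We have $\int_0^{\pi/6}\kappa^2=\frac12(\Lambda(\pi)-\Lambda)$ and $f(\pi/6)=\kappa(\pi/6)=\frac12\log3$. Then (5.3) gives
$$N(\tfrac\pi6)=\frac{5\pi^2}{72},\qquad M(\tfrac\pi6)=\frac{37\pi^3}{648}-\frac34\Lambda .$$

*(ii) The path $z=e^{i\theta}\cos\theta$, from $1$ to $z(\pi/3)$.* Here $\log(1-z)=\log\sin\theta+i(\theta-\frac\pi2)$, so
$$d\operatorname{Re}\mathrm{Li}_2=-\log\sin\theta\ d\log\cos\theta+\big(\theta-\tfrac\pi2\big)\,d\theta .$$
The substitution $\tau=\sin^2\theta$ shows that
$$\int_0^{\pi/6}\log\sin\theta\ d\log\cos\theta=\frac14\Big(\mathrm{Li}_2(\tfrac14)+\log\tfrac14\log\tfrac34\Big)=\frac12\big(m+\log^22-\log2\log3\big).\tag{5.4}$$
Since $f(\pi/3)=\log2$, we obtain
$$N(\tfrac\pi3)=\frac{7\pi^2}{72}-\frac m2+\frac12\log2\log3 .$$

*(iii) The path $z=e^{i\theta}/\cos\theta$, from $1$ to $z(\pi/2)$.* Here $\log(1-z)=\log\tan\theta-i\frac\pi2$. Writing $\psi=\log\tan\theta\ d\log\cos\theta$, we have
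$$d\operatorname{Re}\mathrm{Li}_2=\psi-\frac\pi2\,d\theta,\qquad d\operatorname{Im}\mathrm{Li}_{1,2}=\frac12\Big(\log^2\tan\theta-\frac{\pi^2}4\Big)d\theta+\frac\pi2\,\psi .$$
By (5.4), $\int_0^{\pi/6}\psi=\frac12m-\frac18\log^23$. Moreover, $\log^2\tan\theta=2g_0(2\theta)^2+2g_3(2\theta)^2-g_0(4\theta)^2$, so
$$\int_0^{\pi/6}\log^2\tan\theta\,d\theta=\Lambda(\pi/3)+\big(\Lambda(\pi)-\Lambda\big)-\frac\Lambda4=\frac{4\pi^3}{27}-\frac54\Lambda .$$
Since $f(\pi/2)=\frac12\log3$ and $\Lambda(4\pi/3)=\pi^3/6-\Lambda$, equation (5.3) gives
$$N(\tfrac\pi2)=\frac{\pi^2}{12}+\frac m2,\qquad M(\tfrac\pi2)=\frac{\pi^3}{36}-\frac38\Lambda+\frac{\pi m}4 .$$

The lemma follows on substituting these five values into (5.2). ∎

### 5.4. Proof of the main theorem

Insert lemmas 4.2 and 5.1–5.4 into (5.1). The two terms in $\pi\log2\log3$ cancel. The coefficient of $\pi m$ is
$$\frac12-\frac76+1-\frac13=0,$$
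and the coefficient of $\pi^3$ is
$$-\frac1{72}-\frac5{72}-\frac1{216}-\frac1{648}+\frac1{36}+\frac1{36}=-\frac{11}{324}.$$
Hence $I=\frac34\Lambda-\frac{11}{324}\pi^3$, which is theorem 1.3. By theorem 2.1,
$$L_{2,1}=\frac{\pi\zeta(3)}{6I}=\frac{54\pi\zeta(3)}{243\Lambda-11\pi^3}.$$
This proves theorem 1.1. ∎

*Proof of corollary 1.2.* The first statement is the second limit in [CC1, Theorem 1].

For the second, [CC1, §1] gives $L_{d,c}=d\,T_{d,c}$, where $T_{d,c}$ is the mean return time of the flow $\operatorname{diag}(e^{ct}I_d,e^{-dt}I_c)$ to the transversal of [CC1, §4.1]. Exchanging the factors $\mathbb R^d$ and $\mathbb R^c$ identifies the transversals for $(d,c)$ and $(c,d)$, and reverses the flow. Thus $T_{1,2}=T_{2,1}$, and $L_{1,2}=\frac12L_{2,1}$. ∎

*Remark 5.5.* Integration along the unit circle gives $\operatorname{Im}\mathrm{Li}_{1,2}(e^{2\pi i/3})=\frac12\Lambda-\frac{13}{324}\pi^3$. Theorem 1.1 can therefore be stated in terms of a multiple polylogarithm at a cube root of unity:
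$$\frac{108\,\pi\,\zeta(3)}{L_{2,1}}=17\pi^3+972\sum_{0<k<l}\frac{\sin(2\pi l/3)}{k\,l^2}.$$

## 7. Index of notations

Section 1:
- $L_{2,1}$: Lévy's constant for Euclidean best approximations in the plane.
- $\Lambda$: the log-sine integral at $2\pi/3$.

Section 2:
- $Z$: the open unit cylinder.
- $\Gamma$: the group generated by the boundary points $u,v$ of $Z$.
- $I$: the integral (2.1).
- $\mathcal D$: the domain of pairs $(a,a')$ on the lid, with coordinates $(x,t,\delta)$.
- $A(x,t)$: the hyperbolic area of the polygon $\Pi(x,t)$.
- $d\nu$: the signed measure in (2.3).

Section 3:
- $S,B,C$ and $s,b,c$: the angles and sides of the triangle attached to a vertex.
- $\mathcal H$: the hexagon of triangles with all angles less than $2\pi/3$.
- $W$: the contribution of the equilateral vertices.

Section 4:
- $g_k$: the logarithm of the distance from $e^{i\varphi}$ to $e^{ik\pi/3}$.
- $m$: the constant $\log^22+\frac12\mathrm{Li}_2(\frac14)$.
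- $G(S)$: the integral of $\rho$ at fixed angle $S$.
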